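\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cx}{\mathfrak c}
\newcommand{\dto}{\Rightarrow}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

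\title{A Sharp First-Moment Bound and the Character Laws\\
of Compact Connected Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\chi$ be an irreducible character of a compact connected Lie group,
and let $g$ be Haar distributed. Although $\Ee|\chi(g)|^2=1$, we prove that
$\Ee|\chi(g)|\le C(\log(2+\cx))^{-1/4}$. Here $C$ is absolute, and $\cx$ is
the sum, over the simple factors, of the smaller of the rank and the tensor
level. The bound has the optimal order in $\cx$, and a sequence of
irreducible characters tends to zero in probability if and only if
$\cx\to\infty$. For simple groups of growing rank, this determines every
limit law of an irreducible character: it is either zero or one of the
Gaussian polynomials given by the Diaconis--Shahshahani theorem. It also
determines the laws of linear statistics of these representations in a
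random basis, the continuous counterpart of a question of Tsou and Guo. The
key input is a uniform form of the degeneracy of critical multiplicative
chaos: adding one independent point charge to an arbitrary random field
makes its law nearly singular to that of the log-correlated Gaussian field.
\end{abstract}

\section{Introduction}

Orthogonality fixes the second moment of an irreducible character, but it
does not tell us which group elements carry that moment. The trace of a
large Haar unitary matrix is nearly Gaussian \cite{DS}, so in that case
typical elements carry it. The character of the middle exterior power tends
to zero in probability \cite{NPS}, so in that case rare elements do. We want
to decide between these two behaviors for every highest weight.

The same question arises when a representation is written in a random
basis. Tsou \cite{Tsou} found the limiting laws of linear statistics of a
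permutation matrix conjugated by a Haar-orthogonal matrix, and asked about
other representations. Guo \cite{Guo} showed that such a statistic splits
into a Gaussian term and an asymptotically independent multiple of the
character. He then computed the character law for three families of Young
diagrams of the symmetric group. His Gaussian theorem applies to general
random orthogonal matrices, so for other compact groups the unknown is again
the character. We settle this character problem for connected groups.

We need one invariant. Suppose first that $G$ is $\SU(n)$, $\Sp(2n)$, or
$\Spin(n)$, and let $V$ be its standard (vector) representation. The
\emph{level} $\lev\chi$ of an irreducible character is the least $m\ge0$
such that $\chi$ occurs in $(V\oplus V^*)^{\otimes m}$. It is $\infty$ if
there is no such $m$, as for a spin representation. When a group of small
rank has two classical descriptions, we fix either one. For an exceptional
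group, the trivial character has level $0$ and all others have level
$\infty$.

A compact connected Lie group is finitely covered by a product
$T\times G_1\times\cdots\times G_l$ of a torus and simply connected simple
groups. An irreducible character $\chi$ lifts to the product of a character
of $T$ and irreducible characters $\chi_i$ of the $G_i$. Its
\emph{complexity} is
\[
 \cx(\chi)=\sum_{i=1}^l\min\{\rk G_i,\ \lev\chi_i\}.
\]
Throughout, $g$ and $g_n$ are Haar distributed on the relevant groups, and
$\|\chi\|_1=\Ee|\chi(g)|$.

\begin{mainthm}[Theorem~\ref{thm:general}]\label{thm:A}
There is an absolute constant $C$ such that every irreducible character of
every compact connected Lie group satisfies
\begin{equation}
 \|\chi\|_1\le\frac{C}{\bigl(\log(2+\cx(\chi))\bigr)^{1/4}}.
 \label{eq:main}
\end{equation}
For each value of $\cx$, this is best possible up to the value of $C$.
Moreover, for an arbitrary sequence of such groups and characters,
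\[
 \chi_n(g_n)\longrightarrow0\ \text{in probability}
 \quad\Longleftrightarrow\quad \cx(\chi_n)\longrightarrow\infty.
\]
\end{mainthm}

A character of bounded level and large rank has a \emph{label} $\ell$. This
consists of the family of the group, together with a pair of partitions for
$\SU$ or one partition for $\Sp$ and $\Spin$. Each label determines a
polynomial $\Xi_\ell$ in finitely many independent Gaussian variables,
written out in \eqref{eq:polynomials}. The second result says that there are
no other nonzero limits.

\begin{mainthm}[Theorem~\ref{thm:laws}]\label{thm:B}
Let $\chi_n$ be irreducible characters of simply connected compact simple
groups whose ranks tend to infinity. Every subsequence has a further
subsequence along which one of the following holds:
\begin{enumerate}
\item[(i)] $\lev\chi_n\to\infty$, and $\chi_n(g_n)\to0$ in $L^1$;
\item[(ii)] $\chi_n$ has a fixed label $\ell$, and
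$\chi_n(g_n)\dto\Xi_\ell$, where $\Ee|\Xi_\ell|^2=1$.
\end{enumerate}
\end{mainthm}

Now let $\rho_n:G_n\to\mathrm O(d_n)$ be nontrivial irreducible real
representations of these groups, and let $\chi_n$ be an irreducible
constituent of the complexified character. Thus
$\Tr\rho_n=\iota_n\operatorname{Re}\chi_n$ with $\iota_n\in\{1,2\}$. Let
$O_n$ be Haar on $\mathrm O(d_n)$ and independent of $g_n$. As in
\cite{Guo}, a \emph{test} is a deterministic real matrix $A_n$ with
$d_n^{-1}\Tr(A_nA_n^T)\to1$ and $d_n^{-1}\Tr A_n\to s$.

\begin{mainthm}[Corollary~\ref{cor:basis}]\label{thm:C}
Along a sequence with $\iota_n=\iota$ that satisfies (i) or (ii), every test
satisfies
\[
 \Tr\bigl(A_nO_n\rho_n(g_n)O_n^T\bigr)\dto s\,\Xi+\sqrt{1-s^2}\,\mathcal N.
\]
Here $\mathcal N$ is standard normal and independent of $\Xi$, with $\Xi=0$
in case (i) and $\Xi=\iota\operatorname{Re}\Xi_\ell$ in case (ii).
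\end{mainthm}

Here is the plan of the proof. By Weyl's formulas, weighting Haar measure by
$|\chi|^2$ turns the eigenvalues into a determinantal process with a set $K$
of frequencies. Haar measure itself corresponds to an interval $K_0$. The
norm $\|\chi\|_1$ is the Hellinger affinity of these two processes, so our
task is to tell them apart. If $K$ differs from every interval in many
places, the traces of low powers fluctuate too much, and a quadratic
statistic suffices. If $K$ differs from $K_0$ in few places but the level is
large, some of the differences lie far from the ends of $K_0$. At low
frequencies these act like independent extra eigenvalues, or missing ones.

A single extra eigenvalue is exactly at the threshold of detection. It must
also be detected against a non-Gaussian background that depends on the rest
of $K$. Proposition~\ref{prop:added} overcomes this with a bound that holds
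for \emph{every} background. The extra point can hide only where the
background field stays low at all scales. If there are many such places,
then that fact itself distinguishes the field from a Gaussian one.

We turn to earlier work. The limits in Theorem~\ref{thm:B}(ii) follow from
the moment identities of Diaconis--Shahshahani \cite{DS}; see also
\cite{DE,HR}. The rate $(\log)^{-1/4}$ comes from Harper's proof of Helson's
conjecture on random multiplicative functions \cite{Harper}.
Soundararajan--Zaman \cite{SZ} proved it in a Gaussian model, which is the
large-rank limit of the symmetric powers. Najnudel--Paquette--Simm
\cite{NPS} treated the exterior powers of unitary matrices, answering a
question of Diaconis--Gamburd \cite{DG}. These two papers are the closest to
Theorem~\ref{thm:A} that we know of. For a recent arithmetic instance of
this loss of variance, see \cite{HSX}.

The combination of a barrier, a change of measure, and a ballot estimate is
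taken from \cite{Harper,SZ}. It quantifies the degeneracy of critical chaos
found by Kahane \cite{Kahane}. The description of chaos by random shifts of
a Gaussian vector is due to Shamov \cite{Shamov}. Characters were studied
through Toeplitz minors by Bump--Diaconis \cite{BD}, and Toeplitz
determinants were used to bound characteristic functions by Johansson
\cite{Johansson}. We go beyond these results in three ways.
\begin{enumerate}
\item[(a)] \emph{All highest weights.} The diagram need not be a row or a
column, and its size may be arbitrarily large compared with the rank.
\item[(b)] \emph{An arbitrary background.} Proposition~\ref{prop:added}
assumes nothing about the field to which the point is added. This is why the
constant in \eqref{eq:main} does not depend on the shape.
\item[(c)] \emph{All connected groups, with a converse.} The bound includes
the orthogonal, symplectic, and spin characters, and the condition
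$\cx\to\infty$ is necessary as well as sufficient.
\end{enumerate}

Section~\ref{sec:gaussian} contains the Gaussian estimates and uses no
representation theory. Section~\ref{sec:classical} proves the bound for the
classical groups. Section~\ref{sec:laws} identifies the limit laws, passes
to general groups, and closes with examples, including a consequence for the
characters of symmetric groups.

\section{Gaussian fields and an added point}\label{sec:gaussian}

The letters $C,c$ denote positive absolute constants that may change from
line to line. For probability measures $P,Q$, let
$\Aff(P,Q)=\int\sqrt{dP\,dQ}$. We use three standard properties. Applying
the same Markov kernel to both measures cannot decrease $\Aff$. Changing one
measure by $\delta$ in total variation changes $\Aff$ by at most
$\sqrt{2\delta}$. Finally, for every event $E$,
\begin{equation}
 \Aff(P,Q)\le P(E^c)^{1/2}+Q(E)^{1/2}.
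 \label{eq:event}
\end{equation}

We treat two cases together:
\[
\begin{array}{llll}
 \text{unitary:}&\kappa=2,&\Theta=\R/2\pi\Z,&
   e_k(\theta)=\sqrt{2/k}\,(\cos k\theta,\sin k\theta);\\[3pt]
 \text{real:}&\kappa=1,&\Theta=[0,\pi],&
   e_k(\theta)=(2/\sqrt k)\cos k\theta.
\end{array}
\]
In both, $d\theta$ is the uniform probability measure on $\Theta$, and $|E|$
is the measure of $E\subseteq\Theta$. Write $\|t\|$ for the distance from
$t$ to $2\pi\Z$. Let $J$ be a large integer, put $N=2^J$, and set
$e(\theta)=(e_k(\theta))_{k\le N}\in\R^{\kappa N}$. Let $\gamma$ be the
standard Gaussian measure on $\R^{\kappa N}$.

For $\zeta\in\R^{\kappa N}$ and $1\le j\le J$, define
\[
 W_j(\zeta,\theta)=\sum_{k\le2^j}\langle\zeta_k,e_k(\theta)\rangle,
 \qquad \Gamma_j(\theta,\theta')=W_j(e(\theta'),\theta).
\]
Under $\gamma$, the sequence $W_j(\zeta,\theta)$ is a Gaussian walk in $j$,
and $\Gamma_j$ is its spatial covariance. Put
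$L_j(t)=\sum_{k\le2^j}k^{-1}\cos kt$. Then $\Gamma_j=2L_j(\theta-\theta')$ in
the unitary case. In the real case there is a second term
$2L_j(\theta+\theta')$, and $\|\theta+\theta'\|\ge\|\theta-\theta'\|$.
Summation by parts gives
\begin{equation}
 L_j(t)=\log\min\{2^j,\|t\|^{-1}\}+O(1),\qquad
 |L_j(t)-L_{j-1}(t)|\le\frac{C}{2^j\|t\|}.
 \label{eq:L}
\end{equation}
We may therefore fix an absolute constant $C_0>0$ such that
\begin{equation}
 -C_0\le\Gamma_j(\theta,\theta')\le C_0+4\log\frac{\pi}{\|\theta-\theta'\|},
 \qquad \Gamma_j(\theta,\theta)\ge2j\log2-C_0.
 \label{eq:Gamma}
\end{equation}

Two maxima will be needed:
\begin{align*}
 \omega(\zeta)&=\max_{j\le J}\ \max_{\theta\in\Theta}
   \bigl(W_j(\zeta,\theta)-\Gamma_j(\theta,\theta)-2\log j\bigr),\\
 b(\zeta,\theta)&=\max_{j\le J}\bigl(W_j(\zeta,\theta)-2\log j\bigr).
\end{align*}
The first compares the peaks of the field with the peak made by one point.
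The second is small when the walk at $\theta$ stays low.

\begin{lemma}\label{lem:barrier}
For $a\ge0$, we have $\gamma(\omega>a)\le Ce^{-a}$.
\end{lemma}
\begin{proof}
Let $\mathcal M_j(\theta)=\exp(W_j(\zeta,\theta)-\Gamma_j(\theta,\theta)/2)$,
which has mean one. Under the measure $\mathcal M_j(\theta)\gamma$, the
logarithmic derivative $\mathcal M_j'(\theta)/\mathcal M_j(\theta)$ is a
centered Gaussian variable of variance at most $C4^j$. Hence
$\Ee|\mathcal M_j'(\theta)|\le C2^j$. The maximum of a function is at most
its average plus its total variation, so
$\Ee\max_\theta\mathcal M_j(\theta)\le C2^j$.

If $\omega>a$, then \eqref{eq:Gamma} gives
$\max_\theta\mathcal M_j(\theta)\ge c\,e^aj^22^j$ for some $j$. Apply
Markov's inequality and sum over $j$.
\end{proof}

Next we measure the set of low points. We allow a logarithmic error around
one arbitrary location, since an added point will cause such an error. For
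$a\ge1$, put
\[
 \Psi_a(\zeta)=\frac1J+\sup_{\theta_0\in\Theta}
 \left|\left\{\theta:\ b(\zeta,\theta)<a+4C_0
       +8\log\frac{\pi}{\|\theta-\theta_0\|}\right\}\right|.
\]

\begin{lemma}\label{lem:low}
For $a\ge1$, we have $\|\Psi_a\|_{L^2(\gamma)}\le CaJ^{-1/2}$.
\end{lemma}
\begin{proof}
We use the following ballot estimate
\cite[Probability Result~1]{Harper}. If $Y_1,\ldots,Y_m$ are independent
centered Gaussian variables with variances in $[1/20,20]$, and $x\ge1$, then
the probability that $Y_1+\cdots+Y_j\le x+2\log j$ for all $j\le m$ is at
most $Cx/\sqrt m$. It follows that, for such variables, $u\ge1$, and $x\ge0$,
\begin{equation}
 \Pp\bigl(Y_{u+1}+\cdots+Y_j\le x+2\log j\ \text{ for }u<j\le J\bigr)
 \le C(x+u)J^{-1/2}.
 \label{eq:ballot}
\end{equation}
Indeed, $\log(u+i)\le u+\log i$, and the bound is trivial when $u>J/2$.

Fix $\theta,\theta'$ for which
$\delta=\min\{\|\theta-\theta'\|,\|2\theta\|,\|2\theta'\|\}$ is positive.
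Let $w=\lceil C_1+\log_2(\pi/\delta)\rceil$, with $C_1$ a large absolute
constant. We claim that
\begin{equation}
 \gamma\bigl(b(\zeta,\theta)\le a,\ b(\zeta,\theta')\le a\bigr)
 \le C(a+w)^2/J.
 \label{eq:two-point}
\end{equation}
We may assume $w<J$. Let $Y_j,Y_j'$ be the increments of the walks at
$\theta,\theta'$. The pairs $(Y_j,Y_j')$ are independent and have bounded
variances. For $j>w$, \eqref{eq:L} shows that both variances lie in $[1,2]$
and that the covariance is at most $2^{w-j}$ in absolute value. For these
$j$ we can write $Y_j'=\tau_jY_j+Y_j''$, where $|\tau_j|\le2^{w-j}$ and
$Y_j''$ is independent of $Y_j$, with variance in $[1/2,2]$.

Condition on all the $Y_j$ and on $Y_1',\ldots,Y_w'$. Applying
\eqref{eq:ballot} to the $Y_j''$, the conditional probability of
$b(\zeta,\theta')\le a$ is at most
\begin{equation}
 CJ^{-1/2}\Bigl(a+w+|W_w(\zeta,\theta')|+\sum_{w<j\le J}2^{w-j}|Y_j|\Bigr).
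 \label{eq:conditional}
\end{equation}
Now suppose $U\ge0$ depends only on the first $u$ pairs of increments, where
$w\le u\le J$. Another use of \eqref{eq:ballot} gives
\[
 \Ee\bigl[U\mathbf1_{\{b(\zeta,\theta)\le a\}}\bigr]
 \le CJ^{-1/2}\,\Ee\bigl[U(a+u+|W_u(\zeta,\theta)|)\bigr]
 \le CJ^{-1/2}(a+u)\|U\|_2.
\]
Apply this with $u=w$ to the first three terms in \eqref{eq:conditional},
and with $u=j$ to $|Y_j|$. Summing proves \eqref{eq:two-point}.

For $i\ge1$, divide $\Theta$ into $2^i$ equal intervals $I$. The points with
$\pi2^{-i}<\|\theta-\theta_0\|\le\pi2^{1-i}$ lie in a bounded number of
them. Thus, for an absolute constant $C_2$,
\[
 \Psi_a\le\frac1J+C\sum_{i\ge1}\max_I m_{i,I},\qquad
 m_{i,I}=\bigl|\{\theta\in I:b(\zeta,\theta)\le a+C_2i\}\bigr|.
\]
The integral of $w^2$ over $I\times I$ is at most $Ci^24^{-i}$. Integrating
\eqref{eq:two-point} therefore gives $\Ee m_{i,I}^2\le C4^{-i}(a+i)^2/J$.
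Bounding a maximum of squares by their sum, we get
$\|\max_Im_{i,I}\|_2\le C2^{-i/2}(a+i)J^{-1/2}$. The sum over $i$ is at most
$CaJ^{-1/2}$.
\end{proof}

We can now prove the main estimate. The vector $\xi$ below is not assumed to
be Gaussian, or to have any moments.

\begin{proposition}[Adding a point to an arbitrary field]\label{prop:added}
Let $\xi$ be any random vector in $\R^{\kappa N}$, and let $t\in\{1,2\}$.
Suppose that, given $\xi$, the points $\theta_1,\ldots,\theta_t\in\Theta$
have a joint density bounded by a constant $B$. Let $\nu$ be the law of
$\xi+\sum_ie(\theta_i)$, or the law of $\xi-\sum_ie(\theta_i)$. Then
\[
 \Aff(\gamma,\nu)\le
 \begin{cases}C\sqrt B\,J^{-1/4},&t=1,\\ C\sqrt B\,J^{-1/3},&t=2.\end{cases}
\]
\end{proposition}
\begin{proof}
Since $\gamma$ is symmetric, it suffices to take the plus sign. Fix $a\ge1$
and a value of $\xi$. Put
\[
 \zeta=\xi+\sum_{i\le t}e(\theta_i),\qquad
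 E=\{\theta:b(\xi,\theta)\le a+C_0\},
\]
so that
$W_j(\zeta,\theta)=W_j(\xi,\theta)+\sum_i\Gamma_j(\theta,\theta_i)$.

We make two observations. First, if $\omega(\zeta)\le a$, then each
$\theta_i$ lies in $E$. To see this, evaluate the last identity at
$\theta=\theta_i$, and use $\Gamma_j\ge-C_0$ for the other point if there is
one. Second, wherever the points are, every $\theta\in E$ satisfies
\[
 b(\zeta,\theta)\le a+3C_0+8\log\frac{\pi}{\min_i\|\theta-\theta_i\|},
\]
by \eqref{eq:Gamma}. Taking $\theta_0=\theta_i$ in the definition of
$\Psi_a$ gives $|E|\le2\Psi_a(\zeta)$.

Thus $\mathbf1_{\{\omega(\zeta)\le a\}}\Psi_a(\zeta)^{-t}$, as a function of
$(\theta_1,\ldots,\theta_t)$, is supported on $E^t$ and bounded by
$(2/|E|)^t$. Its integral is at most $4$, and is zero if $|E|=0$. This bound
does not depend on $\xi$, so
\begin{equation}
 \int_{\{\omega\le a\}}\Psi_a^{-t}\,d\nu\le4B.
 \label{eq:inverse}
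\end{equation}

Let $S_1=\{\omega\le1\}$, and let $S_a=\{a-1<\omega\le a\}$ for integers
$a\ge2$. Cauchy--Schwarz on each $S_a$, together with \eqref{eq:inverse},
gives
\[
 \Aff(\gamma,\nu)\le2\sqrt B\sum_{a\ge1}
   \Bigl(\int_{S_a}\Psi_a^t\,d\gamma\Bigr)^{1/2}.
\]
For $t=1$, Lemmas~\ref{lem:barrier} and~\ref{lem:low} bound the integral by
$Cae^{-a/2}J^{-1/2}$. For $t=2$, use $\Psi_a^2\le2\Psi_a^{4/3}$, which holds
because $\Psi_a\le2$. H\"older's inequality then bounds the integral by
$Ca^{4/3}e^{-a/3}J^{-2/3}$. In both cases the square roots are summable in
$a$.
\end{proof}

Our information about eigenvalues will consist of identities between
moments. A little noise converts these into estimates in total variation.
Let $\upsilon\in\R^{\kappa N}$ have independent coordinates, each
distributed as $N^{-2}$ times a variable with density proportional to
$(\sin(x/4)/x)^4$. Its characteristic function is supported in
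$[-N^2,N^2]^{\kappa N}$, and $\Ee|\upsilon|^2\le CN^{-3}$. We always take
$\upsilon$ independent of everything else, and we put $q=N^6$.

\begin{lemma}\label{lem:moments}
Suppose $\xi,\xi'\in\R^{\kappa N}$ have the same mixed moments of order at
most $q$, and $\|\langle y,\xi\rangle\|_q\le2|y|\sqrt q$ for every
$y\in\R^{\kappa N}$. Then the laws of $\xi+\upsilon$ and $\xi'+\upsilon$ are
within $C/N$ in total variation.
\end{lemma}
\begin{proof}
Since $q$ is even, the moment bound also holds for $\xi'$. By Taylor's
formula, the characteristic functions of $\xi$ and $\xi'$ differ at $y$ by
at most $2(2|y|\sqrt q)^q/q!$. On the cube $[-N^2,N^2]^{\kappa N}$ we have
$|y|\le\sqrt q/20$ for large $N$, so this is at most $2e^{-q}$. By Fourier
inversion, the densities of $\xi+\upsilon$ and $\xi'+\upsilon$ differ
everywhere by at most $N^{CN}e^{-q}$.

The ball of radius $N^4$ has volume at most $N^{CN}$, so it contributes
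$O(1/N)$ to the total variation distance. Both vectors have second moment at
most $CNq=CN^7$. Hence each lies outside this ball with probability at most
$C/N$.
\end{proof}

\section{The bound for the classical groups}\label{sec:classical}

In this section $G$ is $\mathrm U(n)$, which is the unitary case, or one of
$\Sp(2n)$, $\Spin(2n+1)$, and $\Spin(2n)$, which form the real case. An
irreducible character of $\SU(n)$ extends to $\mathrm U(n)$, and the
extension has the same distribution of absolute values. We give it the same
level.

A \emph{system} is one of the following orthonormal bases $(\varphi_k)$ of
$L^2(\Theta)$. In the unitary case there is only
$\varphi_k=e^{ik\theta}$, $k\in\Z$. In the real case there are four. We take
$\sqrt2\cos k\theta$ or $\sqrt2\sin k\theta$, with $k$ running through
$\{1,2,\ldots\}$ or through $\{\frac12,\frac32,\ldots\}$, and we add
$\varphi_0=1$ to the integer cosines. For a finite set $K$ of indices in a
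system, let $Q_K$ be the law on $\Theta^{\#K}$ with density
\[
 \frac1{(\#K)!}\,\bigl|\det(\varphi_k(\theta_i))_{k\in K,\ i\le\#K}\bigr|^2.
\]
In the unitary case, translating $K$ does not change $Q_K$.

Weyl's integration formula says that the eigenangles of a Haar element have
law $P=Q_{K_0}$. For $\mathrm U(n)$, we have $K_0=\{0,\ldots,n-1\}$. For
$\Sp(2n)$, $\Spin(2n+1)$, and $\Spin(2n)$, the set $K_0$ consists of the
first $n$ indices of the integer sines, half-integer sines, and integer
cosines, respectively. We call this the \emph{Haar system}. The \emph{ends}
of $K_0$ are its two extreme elements in the unitary case, and only its
largest element in the real case.

Write $K_0=\{k_1>\cdots>k_n\}$, and let $\chi$ have highest weight
$\lambda$. Weyl's character formula \cite[Section~24.2]{FH} gives
\begin{equation}
 |\chi|^2=\frac{dQ_K}{dP},\qquad \|\chi\|_1=\Aff(P,Q_K),\qquad
 K=\{\lambda_i+k_i:1\le i\le n\},
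 \label{eq:weyl}
\end{equation}
with one exception. Here $K$ uses exponentials, sines, or cosines as $K_0$
does, and a spin weight shifts the indices by a half. The exception is
$\Spin(2n)$ with $\lambda_n\ne0$. In that case the Weyl numerator is the sum
of a cosine determinant and a sine determinant, both with frequencies
$K=\{|\lambda_i|+k_i\}$. Therefore
\begin{equation}
 \|\chi\|_1\le\Aff(P,Q_K^{\cos})+\Aff(P,Q_K^{\sin}).
 \label{eq:weyl-even}
\end{equation}

Let $f$ be a real trigonometric polynomial of degree at most $N$, with
cosine terms only in the real case. Let $F$ be the matrix of multiplication
by $f$ in the chosen system. Then $F_{kl}=0$ for $|k-l|>N$. If
$f=2\sum_{j=1}^Na_j\cos j\theta$, and $a_j=0$ for all other $j$, then
\begin{equation}
 F_{kl}=a_{|k-l|}\quad\text{(unitary)},\qquad
 F_{kl}=a_{|k-l|}\pm a_{k+l}\quad\text{(real)}.
 \label{eq:entries}
\end{equation}
The sign is $+$ for cosines and $-$ for sines. In the real case each zero
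index contributes an extra factor $1/\sqrt2$.

Put $S_f=\sum_if(\theta_i)$ and
$\Pi_K(x,y)=\sum_{k\in K}\varphi_k(x)\overline{\varphi_k(y)}$. Andr\'eief's
identity and its first two derivatives give, under $Q_K$,
\begin{gather}
 \Ee\,e^{zS_f}=\det\bigl((e^{zF})_{K,K}\bigr),\qquad
 \Ee S_f=\sum_{k\in K}F_{kk},\label{eq:andreief}\\
 \Var S_f=\sum_{k\in K,\ l\notin K}|F_{kl}|^2
 =\frac12\iint(f(x)-f(y))^2|\Pi_K(x,y)|^2\,dx\,dy.\label{eq:variance}
\end{gather}

We now fix the parameters. Let $r\le n$ be larger than a suitable absolute
constant. Choose $N=2^J$ with $N\le r^{1/10}<2N$, keep $q=N^6$, and let $M$
be the least even integer with $M\ge J^{1/100}$. Write $X^K$ for the vector
$\sum_ie(\theta_i)$ under $Q_K$, and put $\mu=\Ee X^{K_0}$. By
\eqref{eq:entries} and \eqref{eq:andreief}, $|\mu_j|\le j^{-1/2}$.

The coordinates of $X^{K_0}-\mu$ are normalized, centered traces of powers
of a Haar matrix. Give the trace of the $j$th power weight $j$. The mixed
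moments of these traces are exactly Gaussian when the total weight is at
most $n/2$ \cite{DS,DE,HR}. Since $qN\le n^{7/10}$, the vector
$X^{K_0}-\mu$ has the moments of $\gamma$ through order $q$. Translating
$\gamma$ by $y$ changes it by at most $|y|$ in total variation. Thus
Lemma~\ref{lem:moments} gives
\begin{equation}
 d_{\mathrm{TV}}\bigl(X^{K_0}-\mu+\upsilon,\ \gamma\bigr)\le C/N.
 \label{eq:haar}
\end{equation}

The first step disposes of sets that do not resemble $K_0$. By a
\emph{segment} we mean $n$ consecutive indices, which in the real case must
be the first $n$ indices of their system.

\begin{lemma}\label{lem:segment}
Let $K$ be a set of $n$ indices in any system. Either $K$ differs from a
segment in at most $CM^2$ indices, or $\Aff(P,Q_K)\le CJ^{-1/2}$.
\end{lemma}
\begin{proof}
Call an index \emph{admissible} if we are in the unitary case, or if it
exceeds $M$. Let $v_j$ count the pairs $\{k,k+j\}$ of admissible indices
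with exactly one member in $K$. For $M<j\le2M$, put
$u_j=\min\{4,v_j/(\kappa j)\}$. We first show that either $K$ is close to a
segment, or
\begin{equation}
 \sum_{M<j\le2M}u_j\ge2M.
 \label{eq:rough}
\end{equation}

Comparing $k$ and $k+1$ with $k+j+1$ shows that $v_1\le v_j+v_{j+1}$. If
$v_1\ge32M$, then one of any two consecutive $u_j$ equals $4$, and
\eqref{eq:rough} holds.

Suppose instead that $v_1<32M$. Divide the admissible indices into maximal
runs that lie inside $K$ or outside $K$. Call a run long if it has at least
$2M$ elements. The short runs contain at most $CM^2$ indices in total. Read
the long runs in increasing order. Suppose their type changes at least
$2\kappa$ times. Every residue class modulo $j\le2M$ meets every long run,
so $v_j\ge2\kappa j$, and again \eqref{eq:rough} holds.

It remains to consider fewer than $2\kappa$ changes. The last run lies
outside $K$, and in the unitary case so does the first. Hence there are at
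most $\kappa$ changes. Thus $K$ differs in at most $CM^2$ indices from an
interval, which is initial in the real case. Since $\#K=n$, we may adjust
that interval to have length $n$.

Now assume \eqref{eq:rough}. Let $x_j$ be the cosine coordinate of
$\sum_ie_j(\theta_i)$, and consider the event
\[
 E=\Bigl\{\sum_{M<j\le2M}x_j^2\le1.2M\Bigr\}.
\]
These coordinates of $\mu$ form a vector of norm at most one. So
\eqref{eq:haar} and the chi-square tail bound give
$P(E^c)\le Ce^{-cM}+C/N$.

To estimate $Q_K(E)$, let $\epsilon=M^{-1/3}$, take independent standard
normal variables $\eta_j$, and set
\[
 f(\theta)=2\epsilon\sum_{M<j\le2M}\frac{\eta_j}{\sqrt{\kappa j}}\cos j\theta,
 \qquad\text{so that}\quad S_f=\epsilon\sum_j\eta_jx_j.
\]
Each value of $f$ has variance at most $4\epsilon^2$. By Bernstein's
inequality, $\|f\|_\infty$ is at most twice the maximum of $|f|$ on a grid
of $CM$ points. Therefore
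$\Pp(\|f\|_\infty>0.1)\le CM\exp(-cM^{2/3})$.

Fix $f$ with $\|f\|_\infty\le0.1$, and let $U=(e^{iF})_{K,K}$. Then
$|\det U|^2\le\exp(\Tr U^*U-n)$. By \eqref{eq:variance} and
\eqref{eq:entries},
\[
 n-\Tr U^*U=\iint\bigl(1-\cos(f(x)-f(y))\bigr)|\Pi_K(x,y)|^2\,dx\,dy
 \ge0.98\Var S_f\ge0.98\,\epsilon^2\sum_ju_j\eta_j^2.
\]
In the last step we kept only admissible indices, for which the term
$a_{k+l}$ is absent. Now average \eqref{eq:andreief}, with $z=i$, over the
$\eta_j$. For large $M$, this gives
\[
 \Ee_{Q_K}\exp\Bigl(-\frac{\epsilon^2}2\sum_jx_j^2\Bigr)
 \le\prod_j(1+0.98\,\epsilon^2u_j)^{-1/2}+CMe^{-cM^{2/3}}
 \le Ce^{-0.9M^{1/3}}.
\]
On $E$, the integrand on the left is at least $\exp(-0.6M^{1/3})$. Hence
$Q_K(E)\le C\exp(-0.3M^{1/3})$. Both $P(E^c)$ and $Q_K(E)$ are at most
$C/J$, and \eqref{eq:event} completes the proof.
\end{proof}

In the real case, a change of system can be seen in the mean of one linear
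statistic. This handles the spin weights and the sine term in
\eqref{eq:weyl-even}.

\begin{lemma}\label{lem:system}
If $K$ is a set of $n$ indices in a real system other than the Haar system,
then $\Aff(P,Q_K)\le CJ^{-1/2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:segment}, we may assume that $K$ differs from the segment
of its system in at most $CM^2$ indices. The integers $2k$ with $k\in K_0$
all have the same parity. Take $a_j=1/j$ for $1\le j\le N$ of this parity,
and $a_j=0$ otherwise.

By \eqref{eq:entries} and \eqref{eq:andreief}, the mean of $S_f$ under $P$
is $\frac\sigma2\log N+O(1)$, where $\sigma=\pm1$ is the sign of the Haar
system. Any other system has the opposite parity or the opposite sign. So
the mean under $Q_K$ is either $O(M^2)$ or $-\frac\sigma2\log N+O(M^2)$. The
two means differ by at least $cJ$.

For $k\ne l$, we have $|F_{kl}|\le2/|k-l|$, and $F_{kl}=0$ when $|k-l|>N$.
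Thus \eqref{eq:variance} bounds both variances by $C(J+M^2)\le CJ$. Apply
Chebyshev's inequality at the midpoint of the two means, and then use
\eqref{eq:event}.
\end{proof}

We are left with sets that differ from $K_0$ in a few places. The next lemma
separates an isolated group of such differences from the rest of the set.

\begin{lemma}\label{lem:split}
Let $K,H$ be finite sets of indices in one system.
\begin{enumerate}
\item[(i)] If $H\subseteq K$, and $H$ is at distance greater than $qN$ from
$K\setminus H$, then $X^K$ has the same moments through order $q$ as
$X^{K\setminus H}+X^H$.
\item[(ii)] If $H\cap K=\varnothing$, and $K\cup H$ contains every index
within distance $qN$ of $H$, then $X^K$ has the same moments through order
$q$ as $X^{K\cup H}-X^H$.
\end{enumerate}
In each case the two terms are taken to be independent.
\end{lemma}
\begin{proof}
Let $f=\langle y,e(\cdot)\rangle$ with $y\in\R^{\kappa N}$. We compare the
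generating functions \eqref{eq:andreief} modulo $z^{q+1}$. Since $F$ has
bandwidth $N$, the entry $(e^{\pm zF})_{kl}$ is $O(z^{q+1})$ whenever
$|k-l|>qN$.

In case (i), the matrix $(e^{zF})_{K,K}$ is block diagonal to this order, so
its determinant factors as required.

In case (ii), let $K^+=K\cup H$. To the same order, the columns of $e^{-zF}$
indexed by $H$ are supported on $K^+$. The identity $e^{zF}e^{-zF}=I$
therefore shows that the $(H,H)$ block of the inverse of
$(e^{zF})_{K^+,K^+}$ is $(e^{-zF})_{H,H}+O(z^{q+1})$. Jacobi's formula for
complementary minors gives
\[
 \det(e^{zF})_{K,K}
 =\det(e^{zF})_{K^+,K^+}\,\det(e^{-zF})_{H,H}+O(z^{q+1}).
\]
In both cases the moments of every linear functional agree through order
$q$. Polarization gives the mixed moments.
\end{proof}

\begin{proposition}\label{prop:far}
Let $K$ be a set of $n$ indices in the Haar system. Suppose that
$K\triangle K_0$ contains an index at distance greater than $r$ from the
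ends of $K_0$. In the unitary case, suppose this for every translate of $K$.
Then $\Aff(P,Q_K)\le CJ^{-1/4}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:segment}, and after a translation in the unitary case, we
may assume that $D=\#(K\triangle K_0)\le CM^2$. Join two elements of
$K\triangle K_0$ when their distance is at most $qN$. Let $H$ be the
connected component of an index as in the hypothesis, and let $d=\#H$.

Since $qN=N^7$ and $r\ge N^{10}$, every element of $H$ is at distance
greater than $r-DqN>2qN$ from the ends. Hence $H$ lies entirely outside
$K_0$ or entirely inside it. In the first case Lemma~\ref{lem:split}(i)
applies, and in the second case Lemma~\ref{lem:split}(ii) applies.

To use Lemma~\ref{lem:moments}, we need a moment bound. If
$K'\subseteq K''$, then samples from $Q_{K'}$ and $Q_{K''}$ can be coupled
so that the first point set is contained in the second. This is stochastic
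domination for determinantal processes with nested projection kernels
\cite{Goldman,Lyons}. Apply it to $K\cap K_0\subseteq K$ and to
$K\cap K_0\subseteq K_0$. As $|e(\theta)|\le C\sqrt J$, we obtain a coupling
in which $|X^K-X^{K_0}|\le CD\sqrt J$. Consequently
\[
 \|\langle y,X^K-\mu\rangle\|_q\le|y|\bigl(\sqrt q+CD\sqrt J\bigr)
 \le2|y|\sqrt q.
\]
It follows that $X^K-\mu+\upsilon$ is within $C/N$ in total variation of
\begin{equation}
 X^{K\triangle H}-\mu+\upsilon\ \pm\sum_{i=1}^de(\theta_i),
 \label{eq:model}
\end{equation}
where $(\theta_1,\ldots,\theta_d)$ is an independent sample from $Q_H$. Let
$\nu$ be the law of \eqref{eq:model}. Passing from the eigenangles to
$\sum_ie(\theta_i)-\mu+\upsilon$ is a Markov kernel. So \eqref{eq:haar} and
the properties of $\Aff$ give
\[
 \Aff(P,Q_K)\le\Aff(\gamma,\nu)+CN^{-1/2}.
\]

Put $t=\min\{d,2\}$, and let $\xi$ consist of all terms in \eqref{eq:model}
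except those involving $\theta_1,\ldots,\theta_t$. Given the other points,
these $t$ points have density $|\psi|^2$, where $\psi$ is a unit vector in
the span of the products $\varphi_{l_1}\otimes\cdots\otimes\varphi_{l_t}$
with $l_i\in H$. These are $d^t$ orthonormal functions, each bounded by
$2^{t/2}$. Hence $|\psi|^2\le(2d)^t$, and Proposition~\ref{prop:added}
applies with $B=(2d)^t$.

If $d=1$, it gives $\Aff(\gamma,\nu)\le CJ^{-1/4}$. If $d\ge2$, it gives
$CdJ^{-1/3}$, which is also at most $CJ^{-1/4}$ because
$d\le D\le CJ^{1/50}$.
\end{proof}

\begin{theorem}\label{thm:classical}
Let $\chi$ be an irreducible character of a simply connected compact simple
group $G$, and let $R=\min\{\rk G,\lev\chi\}$. Then
$\|\chi\|_1\le C(\log(2+R))^{-1/4}$.
\end{theorem}
\begin{proof}
Since $\|\chi\|_1\le1$, we may assume that $R$ is large. In particular, $G$
is classical. Take $r=\sqrt R/5$, so that $r\le n/10$ and $J\ge c\log R$. We
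must bound the affinities in \eqref{eq:weyl} and \eqref{eq:weyl-even}.
Lemma~\ref{lem:system} handles those outside the Haar system. For an integer
weight in \eqref{eq:weyl-even}, the cosine set $K$ omits $0$, so
Proposition~\ref{prop:far} applies.

It remains to check the hypothesis of Proposition~\ref{prop:far} when the
set $K$ in \eqref{eq:weyl} belongs to the Haar system. Suppose it fails.
After a translation in the unitary case, $K$ agrees with $K_0$ except within
distance $r$ of the ends. The difference $\lambda_i-\lambda_{i+1}$ counts
the missing indices between two successive elements of $K$. Hence all but at
most $2(2r+1)$ of the $\lambda_i$ equal one integer $c_*$, and the others
differ from $c_*$ by at most $2r+1$. In the real case $c_*=0$. In the
unitary case, subtracting $c_*$ does not change the restriction to $\SU(n)$.

A representation with integer highest weight $\lambda$ occurs in
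$(V\oplus V^*)^{\otimes m}$ for $m=\sum_i|\lambda_i|$. Thus
$\lev\chi\le2(2r+1)^2\le18r^2<R$, which is a contradiction.
\end{proof}

\section{Explicit character laws}\label{sec:laws}

Theorem~\ref{thm:classical} leaves two kinds of characters to consider:
those of bounded level, and those of groups of bounded rank. We start with
the first kind, where the answer is classical.

When the rank is large compared with $m$, a character of level $m$ of
$\SU(n)$ has highest weight
$(\alpha_1,\alpha_2,\ldots,0,\ldots,0,\ldots,-\beta_2,-\beta_1)$ for
partitions with $|\alpha|+|\beta|=m$. For $\Sp$ and $\Spin$, the highest
weight is a partition $\lambda$ of $m$. These are the labels of the
introduction, and each level has finitely many.

Given $p_1,p_2,\ldots$, define $h_j$ by
$\sum_{j\ge0}h_jz^j=\exp(\sum_{k\ge1}p_kz^k/k)$, with $h_j=0$ for $j<0$. Let
$s_{\alpha/\tau}=\det(h_{\alpha_i-\tau_j-i+j})$ be the skew Schur function,
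and write $\tau'$ for the transpose of $\tau$. Consider the polynomials
\begin{equation}
\begin{array}{c|c|c}
 \text{Family}&\text{Polynomial}&\text{Substitution for }p_k\\ \hline
 \SU&\rule{0pt}{15pt}\sum_\tau(-1)^{|\tau|}s_{\alpha/\tau}\,
     \overline{s_{\beta/\tau'}}&\sqrt k\,Z_k\\[4pt]
 \Spin&\det(h_{\lambda_i-i+j}-h_{\lambda_i-i-j})
     &\sqrt k\,Z_k+\mathbf1_{\{k\text{ even}\}}\\[4pt]
 \Sp&\frac12\det(h_{\lambda_i-i+j}+h_{\lambda_i-i-j+2})
     &\sqrt k\,Z_k-\mathbf1_{\{k\text{ even}\}}
\end{array}
\label{eq:polynomials}
\end{equation}
The last two determinants have size equal to the number of parts of
$\lambda$, and the empty label has polynomial $1$. The $Z_k$ are independent
standard Gaussian variables, complex in the first row and real in the other
two. Let $\Xi_\ell$ be the polynomial of the label $\ell$ after the
indicated substitution.

\begin{theorem}[Limit laws in growing rank]\label{thm:laws}
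Let $\chi_n$ be irreducible characters of simply connected compact simple
groups with $\rk G_n\to\infty$. If $\lev\chi_n\to\infty$, then
$\chi_n(g_n)\to0$ in $L^1$. If the label is a fixed $\ell$, then
$\chi_n(g_n)\dto\Xi_\ell$ with convergence of all moments, and in particular
$\Ee|\Xi_\ell|^2=1$. Every subsequence has a further subsequence of one of
these two kinds.
\end{theorem}
\begin{proof}
The first assertion is Theorem~\ref{thm:classical}. For a fixed label and
large rank, $\chi_n(g)$ is the polynomial in \eqref{eq:polynomials}
evaluated at $p_k=\Tr_V(g^k)$ \cite{Koike,KT}. Each fixed mixed moment of
these traces eventually equals the corresponding moment of the variables in
the last column \cite{DS,DE,HR}. For $\SU(n)$, such a moment equals the
$\mathrm U(n)$ moment once its weight is less than $n$. This proves the
second assertion. If the levels along a subsequence do not tend to infinity,
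then some level, and hence some label, occurs infinitely often.
\end{proof}

To pass to products of simple groups, we need to know that each nontrivial
factor lowers the first moment by a definite amount. For the converse in
Theorem~\ref{thm:A}, we need a bound in the other direction.

\begin{lemma}\label{lem:bounded}
For each $R$ there is $c_R>0$ with the following property. If $\chi$ is a
nontrivial irreducible character of a simply connected compact simple group
$G$, and $\min\{\rk G,\lev\chi\}\le R$, then
$c_R\le\|\chi\|_1\le1-c_R$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of such characters whose norms tend to $0$ or
to $1$. Passing to a subsequence, we may assume either that the rank tends
to infinity and the label is fixed, or that the group is fixed.

In the first case $\|\chi_n\|_1\to\Ee|\Xi_\ell|$, where $\Ee\Xi_\ell=0$ and
$\Ee|\Xi_\ell|^2=1$. This limit is positive. If it were one, then
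$|\Xi_\ell|=1$ almost surely. A bounded polynomial is constant, which would
contradict $\Ee\Xi_\ell=0$.

In the second case, let $\Delta$ be the Weyl denominator on a maximal torus,
and let $w_0$ be the order of the Weyl group. The numerator $\chi_n\Delta$
is a signed sum of $w_0$ torus characters. Hence
$|\chi_n|^2\le w_0^2|\Delta|^{-2}$, and the right side is Haar integrable by
Weyl's integration formula. If $\|\chi_n\|_1\to0$, dominated convergence
would give $\Ee|\chi_n(g)|^2\to0$, which is false.

Finally, suppose $\|\chi_n\|_1\to1$. Then $|\chi_n|\to1$ in $L^2(G)$, so
$|\chi_n\Delta|^2\to|\Delta|^2$ in $L^1$ of the torus. These functions have
integer Fourier coefficients, so they are eventually equal. Then
$|\chi_n|=1$ everywhere. Thus $\chi_n$ has degree one and is trivial, a
contradiction.
\end{proof}

\begin{theorem}[All compact connected groups]\label{thm:general}
Every irreducible character of a compact connected Lie group satisfies
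\eqref{eq:main}. For each integer $R\ge1$, some such character has
$\cx(\chi)=R$ and $\|\chi\|_1\ge c(\log(2+R))^{-1/4}$. A sequence of such
characters tends to zero in probability if and only if
$\cx(\chi_n)\to\infty$.
\end{theorem}
\begin{proof}
Haar measure on the covering group projects to Haar measure, and its factors
are independent. Therefore $\|\chi\|_1=\prod_i\|\chi_i\|_1$.
Theorem~\ref{thm:classical} and Lemma~\ref{lem:bounded} together give an
absolute $c>0$ such that $\|\chi_i\|_1\le1-c$ whenever $\chi_i$ is
nontrivial.

Write $\cx=\cx(\chi)$. If some summand in the definition of $\cx$ is at
least $\sqrt\cx$, apply Theorem~\ref{thm:classical} to that factor.
Otherwise at least $\sqrt\cx$ factors are nontrivial, and
$\|\chi\|_1\le(1-c)^{\sqrt\cx}$. Either way we obtain \eqref{eq:main}.

For sharpness, take the $R$th symmetric power of the standard representation
of $\SU(n)$. For large $n$ its complexity is $R$. By
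Theorem~\ref{thm:laws}, its norm tends to $\Ee|h_R|$, where
$p_k=\sqrt k\,Z_k$ with complex Gaussian $Z_k$. The main theorem of
Soundararajan--Zaman \cite{SZ} says that this expectation lies between two
absolute multiples of $(\log(2+R))^{-1/4}$.

Since the second moments are all one, convergence to zero in probability is
equivalent to $\|\chi_n\|_1\to0$. This follows from $\cx(\chi_n)\to\infty$
by \eqref{eq:main}. Conversely, if $\cx(\chi)\le R$, then at most $R$
factors are nontrivial, and Lemma~\ref{lem:bounded} gives
$\|\chi\|_1\ge c_R^R$.
\end{proof}

We now return to the random basis, using the notation introduced before
Theorem~\ref{thm:C}.

\begin{corollary}\label{cor:basis}
Suppose $\rk G_n\to\infty$ and $\iota_n=\iota$. Put $\Xi=0$ if
$\lev\chi_n\to\infty$, and put $\Xi=\iota\operatorname{Re}\Xi_\ell$ if
$\chi_n$ has a fixed label $\ell$. In either case, every test satisfies
$\Tr(A_nO_n\rho_n(g_n)O_n^T)\dto s\,\Xi+\sqrt{1-s^2}\,\mathcal N$, with
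$\mathcal N$ standard normal and independent of $\Xi$.
\end{corollary}
\begin{proof}
Guo \cite[Theorem~2.10 and Corollary~2.11]{Guo} proves this conclusion for
any random matrices $B_n\in\mathrm O(d_n)$ independent of $O_n$, provided
that $d_n\to\infty$, $\Tr B_n\dto\Xi$, and $d_n^{-1}\Tr B_n^2\to0$ in
probability. Take $B_n=\rho_n(g_n)$. A nontrivial representation of $G_n$ is
faithful on the Lie algebra of a maximal torus, so its dimension is at least
$\rk G_n$. Hence $d_n\to\infty$. Theorem~\ref{thm:laws} gives
$\Tr B_n\dto\Xi$.

For the last condition we follow the tensor-square argument of
\cite[Proposition~2.13]{Guo}. Every irreducible character $\psi$ has
Frobenius--Schur indicator $\Ee\psi(g^2)\le1$. Thus $\Ee(\Tr B_n^2)^2$ is at
most the number of complex irreducible constituents of
$\rho_n\otimes\rho_n$, counted with multiplicity. The trivial one occurs
$\Ee(\Tr B_n)^2\le4$ times, and there are at most $d_n^2/\rk G_n$ others.
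Dividing by $d_n^2$ proves the condition.
\end{proof}

Because the constant in \eqref{eq:main} is uniform, we may let the rank tend
to infinity with the diagram fixed. This gives a statement about all
irreducible characters of the symmetric group. For the trivial character it
is the upper bound of \cite{SZ}.

\begin{corollary}\label{cor:symmetric}
Let $Z_1,Z_2,\ldots$ be independent standard complex Gaussian variables. For
$\sigma\in S_m$, let $C_k(\sigma)$ be its number of $k$-cycles. For every
irreducible character $\chi^\lambda$ of $S_m$, the sum
\[
 Y_\lambda=\frac1{m!}\sum_{\sigma\in S_m}\chi^\lambda(\sigma)
           \prod_{k\ge1}\bigl(\sqrt k\,Z_k\bigr)^{C_k(\sigma)}
\]
satisfies $\Ee|Y_\lambda|^2=1$ and
$\Ee|Y_\lambda|\le C(\log(2+m))^{-1/4}$.
\end{corollary}
\begin{proof}
By the Frobenius character formula, $Y_\lambda$ is the Schur function
$s_\lambda$ at $p_k=\sqrt k\,Z_k$. This is $\Xi_\ell$ for the $\SU$ label
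$(\lambda,\varnothing)$, which has level $m$. Apply
Theorem~\ref{thm:classical}, and let the rank tend to infinity using
Theorem~\ref{thm:laws}.
\end{proof}

\begin{example}[Rows, columns, and other shapes]
On $\SU(n)$, the exterior power $\Lambda^mV$ has level $\min\{m,n-m\}$.
Taking $m=\lfloor n/2\rfloor$ recovers the vanishing of the middle
coefficient of the characteristic polynomial \cite{NPS}. The symmetric power
$\operatorname{Sym}^mV$ has level $m$. Its norm is therefore
$O((\log n)^{-1/4})$ for all $m\ge n$, however large. The same bound holds
for hooks, rectangles, and all other diagrams of level at least $n$. By
contrast, the adjoint character has level $2$ and converges to $|Z_1|^2-1$.
\end{example}

\begin{example}[Why dimension is not the right parameter]
The characters of $\SU(2)$ have unbounded degree, but their complexity is at
most one. By Lemma~\ref{lem:bounded}, no sequence of them tends to zero in
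probability. On the other hand, consider the outer tensor product of the
two-dimensional representations of $l$ copies of $\SU(2)$. Its complexity is
$l$, and its norm is $(8/(3\pi))^l$. Thus the minimum and the sum in the
definition of $\cx$ are both needed.
\end{example}

We close by marking the scope of these results. The bound \eqref{eq:main}
has the right order for the largest characters of a given complexity, but an
individual character can be much smaller, as the last example shows. We have
not determined the order of $\|\chi\|_1$ for each highest weight, or the
laws obtained by rescaling a character that tends to zero. Connectedness
enters through Weyl's formulas. In particular, the proof does not describe
the value of a character at a uniform element of a finite group, and
Corollary~\ref{cor:symmetric} concerns a different average over $S_m$ from
the one in \cite{Guo}.

\end{document}
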